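\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\gain}{\mathsf{gain}}

\title{Fast strategies for spanning graphs of bounded degree\\
in biased Maker--Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $(1:b)$ Maker--Breaker game on the edges of $K_n$ in which Maker
wants to claim a copy of a given spanning graph of maximum degree $\Delta$. We prove
that, for an absolute constant $C$, she wins within $(b+1)^{C\Delta}n$ moves whenever
$n\ge (b+1)^{C\Delta}$. In particular, for fixed $b$ and $\Delta$ a linear number of
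moves is enough. A strategy for Breaker shows that the exponent must grow linearly
with $\Delta$.
\end{abstract}

\section{Introduction}

A $(1:b)$ Maker--Breaker game is played on a finite set, the \emph{board}, some of
whose subsets are declared \emph{winning}. In each round Breaker claims $b$ free
elements of the board, and then Maker claims one. Maker wins once she owns a whole
winning set, and Breaker wins if this never happens. The number $b$ is the
\emph{bias}. For background we refer to the books~\cite{BeckBook,HKSSbook}.

Our board is $E(K_n)$. Given a graph $H$, the winning sets of the \emph{$H$-game} are
the copies of $H$ in $K_n$. We are interested in spanning graphs $H$ and in the number
of moves that Maker needs.

This number is well understood for the classical games. In the unbiased case $b=1$,
Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS} showed that Maker wastes
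only a bounded number of moves in building a perfect matching or a Hamilton cycle.
Mikala\v{c}ki and Stojakovi\'c~\cite{MS} proved that this remains true for every fixed
bias, and bounded the waste in terms of $b$; see also~\cite{BCNNRS}. Ferber, Hefetz
and Krivelevich~\cite{FHK} showed that Maker builds any given spanning tree in
$n+o(n)$ moves if its maximum degree and the bias are at most small powers of $n$.
Among their open problems they asked for an analysis of the same game for general
spanning graphs of bounded degree.

Two kinds of results are known for general $H$. The first kind gives a fast win, but
on a board much larger than $H$. Feldheim and Krivelevich~\cite{FK} proved that in the
unbiased game Maker builds any $d$-degenerate graph on $n$ vertices within
$d^{11}2^{2d+7}n$ moves, if she plays on $K_N$ with $N>d^{11}2^{2d+9}n$. For graphs of
bounded degree, Gebauer~\cite{Geb} found a board with $O(n)$ edges on which Maker wins.

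The second kind applies to spanning graphs, but the win is slow. Allen, B\"ottcher,
Kohayakawa, Naves and Person~\cite{ABKNP} proved that, for fixed $\Delta\ge2$, Maker
builds every spanning graph of maximum degree $\Delta$ against a bias of order
$(n/\ln n)^{1/\Delta}$. Liebenau and Nenadov~\cite{LN} found the order of the largest
such bias for clique factors. With the trick of fake moves (see~\cite{FHK}), the
result of~\cite{ABKNP} gives a win in $O(n^{2-1/\Delta}\ln^{1/\Delta}n)$ moves. This
is the best general bound that we know of, even for $b=1$.

Our main result is that a linear number of moves is enough, without any spare vertices.

\begin{theorem}\label{thm:fast}
There exists an absolute constant $C$ such that the following holds for all positive
integers $b$, $\Delta$ and $n\ge(b+1)^{C\Delta}$. For every graph $H$ on $n$ vertices
with maximum degree at most $\Delta$, Maker can win the $(1:b)$ $H$-game on $E(K_n)$
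within $(b+1)^{C\Delta}n$ moves.
\end{theorem}

Both $b$ and $\Delta$ may depend on $n$. If $n<(b+1)^{C\Delta}$, then the whole game
has fewer than $(b+1)^{C\Delta}n$ moves, so the bound on the duration extends to every
bias for which Maker wins.

\begin{corollary}\label{cor:main}
Let $H$ be a graph on $n$ vertices with maximum degree at most $\Delta$, where
$\Delta\ge1$.
\begin{enumerate}[(i)]
\item If Maker can win the $(1:b)$ $H$-game on $E(K_n)$ at all, then she can win it
within $(b+1)^{C\Delta}n$ moves.
\item If $\Delta\le\frac1C\log_2 n$, then Maker can win the unbiased $H$-game on
$E(K_n)$.
\end{enumerate}
\end{corollary}

Part (ii) is best possible up to the constant, since for large $n$ Breaker can prevent
a clique on $\lceil2\log_2 n\rceil$ vertices~\cite{ES}. On Breaker's side we also show
that the exponent in Theorem~\ref{thm:fast} has the right order.

\begin{theorem}\label{thm:delay}
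Let $b$ and $\Delta$ be positive integers and let $n$ be divisible by $\Delta+1$. In
the $(1:b)$ game on $E(K_n)$, Breaker can ensure that Maker does not build a
$K_{\Delta+1}$-factor within
\[
\frac{(b+1)^{(\Delta-3)/4}}{8(\Delta+1)^2}\,n
\]
moves.
\end{theorem}

To summarize, let $\tau(n,b,\Delta)$ be the number of moves that Maker needs for the
hardest spanning graph of maximum degree at most $\Delta$. If $\Delta$ exceeds an
absolute constant, and $n\ge(b+1)^{C\Delta}$ is divisible by $\Delta+1$, then
\[
(b+1)^{\Delta/5}\,n\le\tau(n,b,\Delta)\le(b+1)^{C\Delta}\,n .
\]
Thus we settle the problem from~\cite{FHK} as far as the order in $n$ and the order of
the exponent are concerned. The best constant in the exponent remains open, and our
value of $C$ is very large.

The proof of Theorem~\ref{thm:fast} has two parts. We split $V(H)$ into groups whose
size does not depend on $n$, and give each group a block of equally many vertices of
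$K_n$. Maker claims a pseudorandom graph between two blocks whenever $H$ has an edge
between their groups, and we show that the result contains $H$. Giving each vertex of
$H$ a bounded set of candidates is an idea of~\cite{FK}, but here the candidates are
shared and all of them must be used.

The blocks cannot be fixed in advance, because for $b\ge2$ Breaker could then claim
all edges between two of them, as in the Box game~\cite{CE}. They have to be chosen
during the play, down to the very last vertices. For this we use the key idea of
Mikala\v{c}ki and Stojakovi\'c~\cite[Lemma~3.1]{MS}. By always using up the vertices
that Breaker has attacked most, Maker keeps his \emph{average} degree on the remaining
vertices bounded. Tracing the game backwards then bounds his \emph{maximum} degree in
terms of the number of remaining vertices rather than $n$. The new difficulty is that
in our game a vertex stays exposed to Breaker after it has been used.

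In Section~\ref{sec:prelim} we fix the parameters and present the auxiliary results.
Theorem~\ref{thm:fast} is proved in Section~\ref{sec:fast} and
Theorem~\ref{thm:delay} in Section~\ref{sec:delay}. The proof of the embedding
theorem is in Appendix~\ref{app:embed}.

\subsection{Notation}
For a graph $G$, we write $N_G(v)$ for the neighborhood of a vertex $v$, and $N_G(Z)$
for the union of the neighborhoods of the vertices in $Z$. The number of edges between
disjoint sets $A$ and $B$ is $e_G(A,B)$. An edge is \emph{free} if neither player has
claimed it.

We allow Maker to pass, and count a pass as a move. This changes nothing: instead of
passing she can claim any free edge and continue to regard it as free, doing the same
again if her strategy later asks for that edge.

\section{Preliminaries}\label{sec:prelim}

Given $b$ and $\Delta$, we set
\begin{gather*}
p=\frac1{b+1},\qquad \gamma=\frac1{4\Delta},\qquad p_\pm=(1\pm\gamma)p,\qquad
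\kappa=100(b+1)^\Delta,\\
t=\kappa^{25},\qquad s=\kappa^{41},\qquad k=\kappa^{44},\qquad m=\kappa^{47},\qquad
\Lambda=m^3 .
\end{gather*}
Since $\Delta\le2^{\Delta-1}$, we have
\begin{equation}\label{eq:par}
\Delta\le\frac{\kappa}{200},\qquad p_-^\Delta\ge\frac{75}{\kappa},\qquad
\gamma p\ge\frac2\kappa,\qquad \kappa\le(b+1)^{8\Delta}.
\end{equation}

The first lemma lets Maker take a prescribed share of many sets at once. It is a
variant of the potential arguments used for discrepancy games
in~\cite{AKSS,FKPS}.

\begin{lemma}\label{lem:balance}
Let $0<\lambda\le\frac12$, let $E$ be a set of free edges, and let $\cF$ be a family
of subsets of $E$ with $\sum_{F\in\cF}e^{-\lambda^2|F|}\le\frac14$. In the $(1:b)$
game, within $|E|$ rounds Maker can claim a set $E'\subseteq E$, and possibly other
edges, such that $\bigl||E'\cap F|-p|F|\bigr|\le2\lambda|F|$ for every $F\in\cF$.
\end{lemma}

\begin{proof}
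Maker will mark each edge that she claims as \emph{kept} or \emph{discarded}, and $E'$
is the set of kept edges. At any moment let $c(F)$ be the number of edges of $F$
claimed by either player, and let $\disc(F)=|E'\cap F|-p\,c(F)$. Define
\[
\phi_F^\pm=\exp\bigl(\pm\lambda\,\disc(F)-\lambda^2(|F|+c(F))\bigr),\qquad
\Phi=\sum_{F\in\cF}(\phi_F^++\phi_F^-),\qquad
g(e)=\sum_{F\ni e}(\phi_F^+-\phi_F^-).
\]
Maker claims a free edge $e\in E$ with the smallest $g(e)$. She keeps it if $g(e)<0$
and discards it otherwise. She stops when $E$ has no free edge left, which takes at
most $|E|$ rounds.

After Breaker's first move, $\Phi\le2e^{\lambda}/4<1$. Consider a move of Maker
together with Breaker's next move. Let $L$ be the set of at most $b+1$ edges of $E$
claimed in these two moves, and let $x_F\in[-1,1]$ be the change in $\disc(F)$. If $F$
meets $L$, then $\phi^\pm_F$ is multiplied by at most
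$\exp(\pm\lambda x_F-\lambda^2)\le1\pm\lambda x_F$, because $e^{z-z^2}\le1+z$ for
$|z|\le\frac12$. The other terms do not change. Hence $\Phi$ increases by at most
\[
\lambda\Bigl(\mathbf 1[e\text{ is kept}]\,g(e)-p\sum_{e'\in L}g(e')\Bigr),
\]
where $g$ is evaluated before Maker's move. If $e$ is discarded, then $g\ge0$ on $L$.
If $e$ is kept, then $\sum_{e'\in L}g(e')\ge(b+1)g(e)$. In both cases $\Phi$ does not
increase. At the end $c(F)=|F|$ and $\phi_F^\pm\le1$, so $|\disc(F)|\le2\lambda|F|$.
\end{proof}

A pair $(V_1,V_2)$ of disjoint vertex sets is \emph{uniform} in a graph $G$ if
\begin{itemize}
\item every vertex of either set is adjacent to at least a $p_-$ fraction of the other
set, and
\item $p_-|A||B|\le e_G(A,B)\le p_+|A||B|$ for all $A\subseteq V_1$ and
$B\subseteq V_2$ with $|A|,|B|\ge t$.
\end{itemize}

\begin{corollary}\label{cor:uniform}
Suppose that we are given at most $\Lambda^{22}$ pairs of disjoint vertex sets, each
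set of size between $m$ and $2m$. Suppose that the corresponding complete bipartite
graphs are edge-disjoint and consist of $N$ edges in total, all free. Then within $N$
rounds Maker can claim a subgraph of their union in which all the pairs are uniform.
\end{corollary}

\begin{proof}
We apply Lemma~\ref{lem:balance} with $\lambda=1/\kappa$, so that
$2\lambda\le\gamma p$. For each pair we put into $\cF$ its at most $4m$ stars, each of
size at least $m$, and its at most $2^{4m}$ complete bipartite subgraphs with both
sides of size at least $t$. Since $\lambda^2m=\kappa^{45}$ and
$\lambda^2t^2=\kappa m$, the sum in the lemma is at most
$\Lambda^{22}\bigl(4me^{-\kappa^{45}}+2^{4m}e^{-\kappa m}\bigr)\le\frac14$.
\end{proof}

Let $H$ be a graph with maximum degree at most $\Delta$. A \emph{good partition} of $H$
is a partition of $V(H)$ into \emph{groups}, together with a set $Z$ of \emph{buffer}
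vertices, such that:
\begin{enumerate}[(P1)]
\item every group is an independent set of size between $m$ and $2m$, and there is at
most one edge between any two groups;
\item any two buffer vertices are at distance at least $4$, and every group contains
exactly $k$ buffer vertices and at most $\Delta k$ vertices of $N_H(Z)$.
\end{enumerate}
Two groups are \emph{adjacent} if an edge of $H$ joins them. We find a good partition
by an exchange argument in the style of Sauer and Spencer~\cite{SS}.

\begin{lemma}\label{lem:partition}
Every graph $H$ on $n\ge\Lambda^{21}$ vertices with maximum degree at most $\Delta$ has
a good partition.
\end{lemma}

\begin{proof}
Let $g=\lfloor n/m\rfloor$. As $gk\le n/(4\Delta^3)$, we can greedily choose a set $Z$
of $gk$ vertices at pairwise distance at least $4$. Choose $Y\supseteq N_H(Z)$,
disjoint from $Z$, with $|Y|=\Delta gk$. The vertices are now of three types: those in
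$Z$, those in $Y$, and the rest. We consider partitions into $g$ groups of size between
$m$ and $2m$, each with $k$ vertices of $Z$ and $\Delta k$ vertices of $Y$. Such
partitions exist, and every group contains all three types.

A group is adjacent to at most $2\Delta m$ others, and $g>1+2\Delta m+(2\Delta m)^2$.
So every vertex $x$, in a group $X$, has a \emph{partner}: a vertex $x'$ of the same
type in a group $X'$ at distance at least $3$ from $X$ in the adjacency graph of the
groups. After we exchange $x$ and $x'$, neither of them has another vertex of its new
group within distance $2$ in $H$. Repeating this, we reach a partition in which any two
vertices of a group are at distance at least $3$. Exchanging partners preserves this
property.

Among the partitions with this property, take one with the fewest pairs of
\emph{parallel} edges, that is, edges joining the same two groups. Suppose that an edge
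at $x$ is parallel to another edge, and exchange $x$ with a partner $x'$. The edges at
$x$ now join $X'$ to distinct groups that were adjacent to $X$. These groups differ
from $X$ and $X'$, and were not adjacent to $X'$. The symmetric statement holds for
$x'$. So no edge at $x$ or $x'$ is parallel to any other edge, while the remaining
edges join the same groups as before. This contradicts the minimality.
\end{proof}

Finally, we need an embedding theorem. It resembles the Blow-up Lemma of Koml\'os,
S\'ark\"ozy and Szemer\'edi~\cite{KSS}, but here the size of the clusters does not grow
with $n$, and a cluster may be adjacent to more clusters than it has vertices. The
proof is given in Appendix~\ref{app:embed}.

\begin{theorem}\label{thm:embed}
Let $H$ be a graph with maximum degree at most $\Delta$, with a good partition. Let $G$
be a graph whose vertex set is partitioned into \emph{blocks} $V_X$, one for each group
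$X$, with $|V_X|=|X|$. If $(V_X,V_Y)$ is uniform in $G$ for all adjacent groups $X$ and
$Y$, then $G$ contains a copy of $H$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:fast}}\label{sec:fast}

We take $C$ so large that $n\ge\Lambda^{21}$; by~\eqref{eq:par}, $C=24000$ will do. Fix
a good partition of $H$. Let $P$ be the graph on $V(H)$ in which two vertices are
adjacent if their groups are adjacent. Its maximum degree is at most
$4\Delta m^2\le\Lambda$.

During the game Maker constructs a bijection $f:V(H)\to V(K_n)$. Its only purpose is to
define the blocks $V_X=f(X)$. A vertex $x\in V(H)$ is \emph{placed} once $f(x)$ is
defined. A vertex of $K_n$ is \emph{unused} if it is not yet in the image of $f$. It is
\emph{open} if it equals $f(x)$ for some $x$ that has an unplaced neighbor in $P$.
Placing $x$ at an unused vertex $u$ is \emph{admissible} if Breaker owns no edge
$\{u,f(y)\}$ with $y$ a placed $P$-neighbor of $x$.

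The strategy proceeds in steps $i=0,1,\dots$, each consisting of whole rounds. At the
start of step $i$, let $U_i$ be the set of unused vertices and $W_i$ the set of
vertices that are unused or open. Both sets shrink with $i$, and
$|W_i|\le(\Lambda+1)|U_i|$. Let $Q_i$ be the graph on $W_i$ formed by those edges of
Breaker that have at least one end in $U_i$. We write $d_i(w)$ for the degree of $w$ in
$Q_i$, and $d_i(w,U)$ for the number of its $Q_i$-neighbors in a set $U$. Set
\[
S_i=\sum_{u\in U_i}d_i(u),\qquad D_i=\frac{S_i}{|U_i|},\qquad
\mu_i=\max_{w\in W_i}d_i(w),
\]
and for $w\in W_i$ let
\[
\gain_i(w)=d_i(w,U_i)+\mathbf 1[w\in U_i]\,\bigl(d_i(w)-D_i\bigr).
\]

We first give Maker's strategy, which has two stages, and then show that she can follow
it.

\medskip
\textbf{Stage 1.} This stage lasts as long as $|U_i|\ge2\Lambda^{21}$ at the start of a
step. In step $i$ Maker chooses $v_i\in W_i$ with $d_i(v_i)=\mu_i$, and $w_i\in W_i$
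with the largest $\gain_i(w_i)$. She \emph{closes} $v_i$ and then $w_i$, where closing
a vertex $v$ means the following.
\begin{enumerate}[(1)]
\item If $v$ is still unused, she places at $v$ some unplaced vertex for which this is
admissible.
\item She places, one by one, all unplaced vertices in the group of $f^{-1}(v)$ and in
the groups adjacent to it. Each of them goes to an admissible unused vertex $u$ with
the largest $d_i(u)$.
\end{enumerate}
No moves are played while she does this. She then applies Corollary~\ref{cor:uniform}
to all pairs $(V_X,V_Y)$ such that $X$ and $Y$ are adjacent and placed, and at least
one of them was placed in this step. This ends the step.

\medskip
\textbf{Stage 2.} This stage is a single step. Maker places all remaining vertices at
once, in such a way that no edge of $P$ with a newly placed end is mapped to an edge of
Breaker. She then applies Corollary~\ref{cor:uniform} to all remaining pairs
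$(V_X,V_Y)$ with $X$ and $Y$ adjacent.

\medskip
In a step of stage 1, Maker places at least one and at most
$2\cdot2m(2\Delta m+1)\le\Lambda$ vertices. In particular $|U_i|\ge\Lambda^{21}$ at the
start of every step of both stages. The edges to which she then applies
Corollary~\ref{cor:uniform} are free: they are not Breaker's, by admissibility, and
they are not hers, since each has an end in $U_i$. There are at most $\Lambda^2$ of
them, so during the step Breaker claims at most $b\Lambda^2\le q$ edges, where
$q:=\Lambda^3$. Note also that
\begin{equation}\label{eq:mono}
v_i,w_i\notin W_{i+1},
\end{equation}
and that every edge of $Q_{i+1}$ either belongs to $Q_i$ or was claimed in step $i$.

The next lemma is the core of the proof. Its two parts follow the plan
of~\cite[Lemma~3.1]{MS}.

\begin{lemma}\label{lem:core}
Maker can follow stage 1. At the start of every step $i$ of either stage,
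\begin{enumerate}[(i)]
\item $D_i\le\Lambda^5$, and
\item $\mu_i\le|U_i|^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$. The graph $Q_0$ has no edges, so both statements hold for
$i=0$. Suppose that they hold up to some step $i$ of stage 1.

Every edge of Breaker that could make a placement in step $i$ inadmissible belongs to
$Q_i$. Hence for a given unplaced vertex at most $\Lambda\mu_i$ unused vertices are
inadmissible, and for a given unused vertex at most $\Lambda\mu_i$ unplaced vertices
are. As $|U_i|-\Lambda>\Lambda\mu_i$, Maker can carry out the step. Moreover, each time
she follows rule (2), at most $\Lambda+\Lambda\mu_i$ vertices of $U_i$ are unavailable.
So the vertex $u$ that she chooses satisfies
\begin{equation}\label{eq:greedy}
d_i(u)\ge\frac{S_i-(\Lambda+\Lambda\mu_i)\mu_i}{|U_i|}
\ge D_i-2\Lambda|U_i|^{-1/3}\ge D_i-\frac1\Lambda .
\end{equation}

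(i) Let $A=U_i\setminus U_{i+1}$. The vertex $v_i$ has degree at least $D_i$, so every
$u\in A\setminus\{w_i\}$ satisfies $d_i(u)\ge D_i-1/\Lambda$. Also, $w_i\in A$ if and
only if $w_i\in U_i$. As $|A|\le\Lambda$, this gives
\[
\sum_{u\in A}d_i(u)\ge|A|D_i+\mathbf 1[w_i\in U_i]\,\bigl(d_i(w_i)-D_i\bigr)-1 .
\]
By~\eqref{eq:mono}, the edges of $Q_i$ between $w_i$ and $U_{i+1}$ are not in
$Q_{i+1}$, and there are at least $d_i(w_i,U_i)-\Lambda$ of them. Breaker's new edges
contribute at most $2q$ to $S_{i+1}$. Therefore
\begin{align*}
S_{i+1}&\le S_i-\sum_{u\in A}d_i(u)-d_i(w_i,U_i)+\Lambda+2q\\
&\le D_i|U_{i+1}|-\gain_i(w_i)+3q .
\end{align*}
We have $\sum_{w\in W_i}d_i(w,U_i)=S_i$ and $\sum_{w\in U_i}(d_i(w)-D_i)=0$. Thus the
gains sum to $S_i$, and $\gain_i(w_i)\ge S_i/|W_i|\ge D_i/(\Lambda+1)$. It follows that
\[
D_{i+1}\le D_i+\frac{3q-D_i/(\Lambda+1)}{|U_{i+1}|}.
\]
If $D_i\ge3q(\Lambda+1)$, then $D_{i+1}\le D_i\le\Lambda^5$. Otherwise
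$D_{i+1}\le3q(\Lambda+1)+1\le\Lambda^5$.

(ii) Write $\ell=i+1$, and let $v_\ell$ be a vertex of maximum degree in $Q_\ell$. For
$0\le j\le\ell$ let $R_j=\{v_{\ell-j},\dots,v_\ell\}$. By~\eqref{eq:mono}, this is a
set of $j+1$ distinct vertices of $W_{\ell-j}$. Let $a_j$ be their average degree in
$Q_{\ell-j}$, so that $a_0=\mu_\ell$.

The sum of the degrees of the vertices of $R_j$ in $Q_{\ell-j-1}$ is at least
$(j+1)a_j-2q$. Adding the vertex $v_{\ell-j-1}$, which has maximum degree in that
graph, does not lower the average. So $a_{j+1}\ge a_j-2q/(j+1)$, and for $j\ge1$ we get
\[
\mu_\ell\le a_j+2q(1+\ln j).
\]
Take $j=\min\{\ell,|U_\ell|\}$. If $j=\ell$, then $a_j=0$. Otherwise $j=|U_\ell|$, so
$|U_{\ell-j}|\le(\Lambda+1)j$. Every edge of $Q_{\ell-j}$ has an end in $U_{\ell-j}$,
and part (i) gives
\[
(j+1)a_j\le2S_{\ell-j}\le2\Lambda^5(\Lambda+1)j .
\]
In both cases, using $|U_\ell|\ge\Lambda^{21}$,
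\[
\mu_\ell\le2\Lambda^5(\Lambda+1)+2\Lambda^3\bigl(1+\ln|U_\ell|\bigr)
\le|U_\ell|^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Maker can follow stage 1 by Lemma~\ref{lem:core}. Let stage 2 be step $i$, and call the
vertices of $H$ that are unplaced at its start \emph{new}. Among all extensions of $f$
to a bijection, choose one that maps the fewest edges of $P$ to edges of $Q_i$.

Suppose that some edge of $P$ is mapped to an edge of $Q_i$. One of its ends, say $x$,
is new. By Lemma~\ref{lem:core}~(ii) we have $2\Lambda\mu_i+\Lambda+1<|U_i|$. So there
is a new vertex $x'\ne x$, not adjacent to $x$ in $P$, such that
\[
\{f(x'),f(y)\}\notin E(Q_i)\ \text{ for all }y\in N_P(x),\qquad
\{f(x),f(y)\}\notin E(Q_i)\ \text{ for all }y\in N_P(x').
\]
Exchanging $f(x)$ and $f(x')$ decreases the number of edges mapped to $Q_i$, a
contradiction.

Thus no edge of $P$ is mapped to $Q_i$, and the images of all edges of $P$ with a new
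end are free. At most $\Delta|U_i|\le\Lambda^{22}$ pairs of blocks remain, so
Corollary~\ref{cor:uniform} applies and Maker completes stage 2.

Every pair of adjacent groups is treated in exactly one step. So Maker now owns a graph
in which all the corresponding pairs of blocks are uniform, and by
Theorem~\ref{thm:embed} it contains a copy of $H$. The number of rounds is at most
\[
e(P)\le4m^2e(H)\le2\Delta m^2n\le\kappa^{95}n\le(b+1)^{C\Delta}n.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:delay}}\label{sec:delay}

\begin{proof}
Let $r=\Delta+1$, $D=(b+1)^{r/4-1}/(2r)$ and $T=nD/(4r)$, so that $T$ is the number in
the statement. Call a clique of Maker \emph{low} if all its vertices have degree at
most $D$ in her graph. After at most $T$ moves, fewer than $2T/D=n/(2r)$ vertices have
degree larger than $D$. So a $K_r$-factor built within $T$ moves contains more than
$n/(2r)$ low cliques. This is impossible if $D<1$, and we assume that $D\ge1$.

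Breaker uses the potential strategy of Erd\H{o}s and Selfridge~\cite{ES}, in Beck's
biased form~\cite{Beck82}, for sets that are revealed as Maker plays. A \emph{code}
consists of
\begin{itemize}
\item a vertex $x_1$ of $K_n$,
\item integers $1\le a_j<j$ and $1\le i_j\le D$ for each $2\le j\le r$, and
\item a partition of $\{1,\dots,r\}$ into intervals of length at most $r/2$.
\end{itemize}
There are at most $n(2rD)^{r-1}$ codes. For $j\ge2$, the vertex $x_j$ of a code is the
other end of the $i_j$th edge that Maker claims at $x_{a_j}$. It is \emph{defined} as
soon as $x_{a_j}$ is defined and this edge has been claimed.

A pair $\{j,l\}$ is \emph{required} if $j$ and $l$ lie in different intervals and the
pair is not of the form $\{a_h,h\}$. Every code has at least $r^2/4-r$ required pairs.
A required pair is \emph{scored} if Maker claims $\{x_j,x_l\}$ when both ends are
already defined. A code \emph{dies} if two of its defined vertices coincide, or if
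Breaker owns $\{x_j,x_l\}$ for a required pair with both ends defined.

A live code with $h$ unscored required pairs has weight $(b+1)^{-h}$. Let $\Phi$ be the
total weight of the live codes. Initially
\[
\Phi\le n(2rD)^{r-1}(b+1)^{-r(r/4-1)}=\frac{n}{2rD}\le\frac n{2r}.
\]
The weight of a free edge is the total weight of the live codes in which it equals
$\{x_j,x_l\}$ for a required pair with both ends defined. In each move Breaker claims,
$b$ times in succession, a free edge of the largest weight.

Suppose that Maker then claims an edge of weight $\omega$. Weights only decrease during
Breaker's move, so each of his $b$ edges has reduced $\Phi$ by at least $\omega$.
Maker's edge scores at most one pair in each live code, so it increases $\Phi$ by at
most $b\omega$. Newly defined vertices can only kill codes. Hence $\Phi\le n/(2r)$
after every move of Maker.

It remains to find, for every low clique $K$ on $r$ vertices, a live code of weight $1$
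with $x_1\in V(K)$. Add the edges of $K$ in the order in which Maker claimed them.
Those that join two different components form a spanning tree of $K$. Now undo these
merges in reverse order, and whenever the component that we follow splits, follow a
largest part. We end at a single vertex $x_1$.

In forward time, the component of $x_1$ starts as $I_1=\{x_1\}$ and absorbs sets
$I_2,I_3,\dots$, each of size at most $r/2$. Root the tree at $x_1$, and number the
vertices of $K$ set by set, so that every vertex comes after its parent. The parents,
the positions of the tree edges among Maker's edges at the parents, and the sets $I_h$
determine a code.

A vertex of $I_h$ is defined as soon as $I_h$ is absorbed. An edge between $I_h$ and an
earlier set that is not in the tree is claimed after that moment. So all required pairs
are scored, and the code is alive. Disjoint cliques give different codes, so Maker
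never has more than $n/(2r)$ disjoint low copies of $K_r$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:embed}}\label{app:embed}

The use of buffer vertices comes from~\cite{KSS}, and embedding one cluster at a time
by a perfect matching comes from~\cite{RR}. A union bound over all groups is not
available here, so we give each group its own potential functions.

\begin{proof}
Write $V(x)$ for the block of the group containing $x$. We will repeatedly use the
following consequence of uniformity.
\begin{itemize}
\item[$(*)$] If $\{x,y\}\in E(H)$ and $B\subseteq V(x)$ has at least $t$ vertices, then
fewer than $t$ vertices of $V(y)$ have fewer than $p_-|B|$ neighbors in $B$, and fewer
than $t$ have more than $p_+|B|$.
\end{itemize}

We build an embedding $\varphi$, with $\varphi(x)\in V(x)$, one vertex at a time. For a
vertex $x$ that is not yet embedded, let $j(x)$ be the number of its embedded
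neighbors. Let $C(x)$ be the set of vertices of $V(x)$, occupied or not, that are
adjacent in $G$ to the images of all these neighbors. We maintain
\begin{equation}\label{eq:size}
p_-^{j(x)}|V(x)|\le|C(x)|\le p_+^{j(x)}|V(x)| .
\end{equation}
By~\eqref{eq:par}, this implies $|C(x)|\ge75m/\kappa$.

Let $X$ be a group and let $B\subseteq V_X$ have size $s$. A vertex $x\in X$ has
\emph{failed} $B$ if $|C(x)\cap B|<p_-^{j(x)}s$ held at some moment before $x$ was
embedded. Let $h(B)$ be the number of vertices of $X$ that have failed $B$, and set
\[
\Psi_X=\sum_{B\subseteq V_X,\ |B|=s}\kappa^{7h(B)} .
\]

By (P1), the neighbors of a vertex $y$ lie in distinct groups. We say that $u\in C(y)$
is \emph{permitted} for $y$ if, for every unembedded neighbor $x$ of $y$, setting
$\varphi(y)=u$ would preserve~\eqref{eq:size} for $x$ and would multiply the potential
$\Psi_X$ of the group of $x$ by at most $1+\kappa^{-7}$. We will only embed vertices at
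permitted, unoccupied vertices.

\begin{claim}\label{cl:permit}
At every moment the following hold.
\begin{enumerate}[(i)]
\item For every unembedded $y$, all but at most $s/\kappa$ vertices of $C(y)$ are
permitted.
\item Every subset $B$ of size $s$ of a block has been failed by fewer than $s$
vertices.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Fix an unembedded neighbor $x$ of $y$, in a group $X$. By $(*)$, fewer than $2t$
choices of $u$ violate~\eqref{eq:size} for $x$. If $x$ has not failed $B$, then
$|C(x)\cap B|\ge75s/\kappa\ge t$, so by $(*)$ fewer than $t$ choices of $u$ make $x$
fail $B$. The increases of $\Psi_X$ caused by all possible $u$ therefore sum to at most
$t\kappa^7\Psi_X$. At most $t\kappa^{14}$ of them exceed $\kappa^{-7}\Psi_X$. In total
we exclude at most $\Delta t(2+\kappa^{14})\le t\kappa^{15}=s/\kappa$ vertices.

(ii) Initially $\Psi_X\le\binom{2m}{s}\le(2e\kappa^6)^s$. It changes only when a
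neighbor of a vertex of $X$ is embedded, so at most $2\Delta m$ times. As
$(1+\kappa^{-7})^{2\Delta m}\le e^{2\Delta s/\kappa}\le2^s$, we always have
$\Psi_X\le(4e\kappa^6)^s<\kappa^{7s}$. Hence $h(B)<s$.
\end{proof}

\textbf{Phase 1.} We go through the buffer vertices $z$ one by one and embed $N_H(z)$.
The buffer vertices themselves stay unembedded. By (P2), the sets $N_H(z)$ are pairwise
disjoint, with no edges between them, and in this phase at most
$\Delta k\le m/\kappa^2$ vertices of each block become occupied. In particular, every
vertex that we embed has a permitted, unoccupied image available.

\begin{claim}\label{cl:cover}
Embed the vertices of $N_H(z)$ in a fixed order, each at a uniformly random permitted,
unoccupied vertex. Then every $w\in V(z)$ belongs to the resulting set $C(z)$ with
probability at least $4/\kappa^3$.
\end{claim}

\begin{proof}
Call the current position \emph{favorable} if $w\in C(z)$ and
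\[
|C(y)\cap N_G(w)|\ge p_-^{j(y)+1}|V(y)|\quad\text{for every unembedded }y\in N_H(z).
\]
As $z$ is unembedded, $j(y)+1\le\Delta$, so these sets have size at least $75m/\kappa$.
At the start $C(z)=V(z)$ and $j(y)=0$ for all $y\in N_H(z)$, so the position is
favorable by the degree condition for uniform pairs.

Suppose that we embed $y$ in a favorable position, and let $j=j(y)$. The position stays
favorable if the image of $y$ lies in $C(y)\cap N_G(w)$ and is adjacent to at least a
$p_-$ fraction of $C(y')\cap N_G(w)$, for every unembedded $y'\in N_H(z)\cap N_H(y)$.
By $(*)$ and Claim~\ref{cl:permit}~(i), the number of permitted, unoccupied vertices
with these properties is at least
\[
p_-^{j+1}|V(y)|-\Delta t-\frac s\kappa-\frac m{\kappa^2}\ge\frac12\,p_-^{j+1}|V(y)| .
\]
By~\eqref{eq:size}, one of them is chosen with probability at least
\[
\frac{p_-^{j+1}}{2p_+^{j}}\ge\frac p2(1-\gamma)^{2j+1}
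\ge\frac p2(1-2\Delta\gamma)=\frac p4 .
\]
So the final position is favorable with probability at least
$(p/4)^\Delta\ge p^{3\Delta}\ge4/\kappa^3$.
\end{proof}

For a group $X$ and $w\in V_X$, let $c(w)$ be the number of buffer vertices $z\in X$
treated so far for which $w\in C(z)$. Set $\Theta_X=\sum_{w\in V_X}2^{-c(w)}$. By
Claim~\ref{cl:cover}, treating a buffer vertex of $X$ multiplies $\Theta_X$ by at most
$1-2/\kappa^3$ in expectation. We always pick an outcome that is at least this good.
Each group has $k$ buffer vertices, so at the end of the phase
\[
\Theta_X\le2m\,e^{-2k/\kappa^3}=2m\,e^{-2s}\le2^{-s}.
\]
Thus every $w\in V_X$ lies in $C(z)$ for at least $s$ buffer vertices $z\in X$. These
sets $C(z)$ do not change any more.

\medskip
\textbf{Phase 2.} We go through the groups one by one. For the current group $X$, let
$X'$ be the set of its unembedded vertices and $V'$ the set of unoccupied vertices of
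$V_X$, so that $|X'|=|V'|$. Join $x\in X'$ to $u\in V'$ if $u$ is permitted for $x$.
This bipartite graph has three properties.
\begin{enumerate}[(a)]
\item Every $x\in X'$ has degree at least $75m/\kappa-m/\kappa^2-s/\kappa\ge s$.
\item Every $u\in V'$ has degree at least $s$. Indeed, the buffer vertices $z\in X$ lie
in $X'$ and have no unembedded neighbors, so all of $C(z)$ is permitted for $z$.
\item There is an edge between any $A\subseteq X'$ and $B\subseteq V'$ of size $s$.
Indeed, by Claim~\ref{cl:permit}~(ii) some $x\in A$ has not failed $B$. Then
$|C(x)\cap B|\ge75s/\kappa$, so by Claim~\ref{cl:permit}~(i) some vertex of $B$ is
permitted for $x$.
\end{enumerate}

Suppose that a set $A\subseteq X'$ has fewer than $|A|$ neighbors, and let $B$ be the
set of its non-neighbors in $V'$. Then $|B|>|X'|-|A|$. By (a) we have $|A|>s$. Applying
(b) to a vertex of $B$ gives $|X'|-|A|\ge s$, so $|B|>s$. This contradicts (c). By
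Hall's theorem, the bipartite graph has a perfect matching.

We embed the vertices of $X'$ one by one along this matching. By (P1), the group $X$ is
independent and different vertices of $X$ have their neighbors in different groups. So
embedding one vertex of $X'$ does not change what is permitted for the others, and
every choice is still permitted when it is made.

After the last group, $\varphi$ is a bijection from $V(H)$ to $V(G)$. Each vertex $x$
was embedded into $C(x)$, so $\varphi$ maps every edge of $H$ to an edge of $G$.
\end{proof}

\end{document}
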